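\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\La}{\Lambda}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\fpinf}{F_{\infty}^{(p)}}

\title[$\mu$-invariants over unramified $p$-adic Lie extensions]
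{On the $\mu$-invariants of abelian varieties over unramified $p$-adic Lie
extensions of function fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study an analogue of Greenberg's conjecture on $\mu$-invariants in the
non-commutative Iwasawa theory of abelian varieties over function fields of
characteristic $p$. Over the constant $\Z_p$-extension, the $\mu$-invariant can
be positive on a whole isogeny class. We show that this does not happen over
sufficiently large unramified $p$-adic Lie extensions of an ordinary curve of
large genus. There the $\mu$-invariant is, up to a normalizing factor, the
Faltings height minus the least Faltings height in the isogeny class. The
dimension, the Newton polygon and the reduction of the abelian variety are
arbitrary. In particular, every abelian variety over $\F_q(t)$ is isogenous to
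one with $\mu=0$ over some $p$-adic Lie extension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Iwasawa conjectured that the $\mu$-invariant of ideal class groups vanishes in
cyclotomic $\Z_p$-extensions. When Mazur extended the theory to the Pontrjagin
dual $X(E/L)$ of the $p^\infty$-Selmer group of an elliptic curve, he found
examples with $\mu>0$. Over $\Q$, isogenies are expected to explain all of them.

\begin{conj}[Greenberg \cite{Gr}]\label{conj:gr}
Let $E/\Q$ be an elliptic curve with good ordinary reduction at $p$. Then
$\mu(X(E'/\Q^{\mathrm{cyc},(p)}))=0$ for some $E'$ isogenous to $E$ over $\Q$.
\end{conj}

The $\mu$-invariant also makes sense in non-commutative Iwasawa theory. Let $G$
be a torsion-free pro-$p$ $p$-adic Lie group. Then $\La(G)=\Z_p[[G]]$ and
$\F_p[[G]]$ are Noetherian domains (cf.\ \cite{AB}). For a finitely generated
torsion $\La(G)$-module $X$, the integer $\mu(X)$ is the length of the
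localization $X_{(p)}$ (\cite{Ho}, \cite{Ve}).

Now let $A$ be an abelian variety over a global function field $F$ of
characteristic $p$, and let $\fpinf$ be the constant $\Z_p$-extension. Selmer
groups are defined by flat cohomology. The following results are known.
\begin{enumerate}
\item Ochiai and Trihan \cite{OT} proved that $X(A/\fpinf)$ is always a finitely
generated torsion module. They proved $\mu=0$ for isotrivial ordinary $A$, and
for constant supersingular $A$ when $F$ has invertible Hasse--Witt matrix.
\item Lai, Longhi, Suzuki, Tan and Trihan \cite{LLSTT} identified this
$\mu$-invariant with the dimension of the Tate--Shafarevich scheme. Its change
under isogeny is the change of the Faltings height (\cite{LLSTT} in the
semi-stable case, \cite{GRS} in general).
\item The literal analogue of Conjecture \ref{conj:gr} is false. For
$p\equiv 3 \bmod 4$, the elliptic modular surface of level $4$ is a
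supersingular K3 surface. Its generic fiber has least height in its isogeny
class and has $\mu>0$ (cf.\ \cite[\S 3]{LLSTT}).
\item For larger $p$-extensions, \cite[Theorem 1.9]{OT} and \cite[\S 2.1]{LLSTT}
propagate the vanishing of $\mu$ upwards from $\fpinf$, and \cite{TTT} studies
how $\mu$ changes in finite $p$-extensions.
\end{enumerate}

In this paper, we compute the $\mu$-invariant over large unramified $p$-adic Lie
extensions, with no hypothesis on its value over $\fpinf$. The contributions
such as the one in (3) disappear, and only the contribution of isogenies
remains.

Let $A$ be an abelian variety over a global function field $F_0$ of
characteristic $p$. Its Faltings height $h(A)$ is the degree of the Hodge bundle
of its N\'eron model, a non-negative integer. Let $h_{\min}(A)$ be the least
height in the $F_0$-isogeny class of $A$. For a finite Galois extension $F/F_0$,
we denote by $\F_q$ the constant field of $F$, with $q=p^f$, by $g$ the genus of
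$F$, and by $e$ the geometric degree $[F\overline{\F}_q:F_0\overline{\F}_q]$. We
consider two conditions.

\medskip\noindent
{\bf (HW)} The Hasse--Witt matrix of $F$ is invertible, and the geometric
$p$-torsion points of the Jacobian of $F$ are rational over $\F_q$.

\noindent
{\bf (SS)} $A$ has semi-stable reduction at the places ramified in $F/F_0$.
\medskip

The second half of (HW) is achieved by enlarging the constant field. We call a
Galois extension $L/F$ \emph{admissible} if it is everywhere unramified, it
contains $\fpinf$, and its group is a torsion-free pro-$p$ $p$-adic Lie group.
Under (HW), every finite unramified Galois $p$-extension of $F$ lies in an
admissible one (\S\ref{sec:lie}). Our main result is as follows.

\begin{thm}\label{thm:main}
Let $A/F_0$ be an abelian variety with arbitrary reduction. There is a constant
$c(A)$ with the following property. Suppose that $F$ satisfies {\rm (HW)},
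{\rm (SS)} and $g\ge c(A)e$. Then there is a finite unramified Galois
$p$-extension $F_1/F$ such that, for every admissible $L$ containing $F_1$, the
module $X(A/L)$ is finitely generated and torsion over $\La(\Gal(L/F))$, and
$$
\mu(X(A/L))=ef\,\bigl(h(A)-h_{\min}(A)\bigr).
$$
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $F_0$ has invertible Hasse--Witt matrix, for instance that it is a
rational function field. Every abelian variety over $F_0$ is isogenous over
$F_0$ to an abelian variety $B$ such that $X(B/L)$ is torsion with $\mu=0$, for
some admissible extension $L$ of a field $F$ with $e=p$.
\end{cor}

Theorem \ref{thm:main} comes from a statement at finite level. Let $C$ be the
smooth projective curve with function field $F\overline{\F}_q$. By a
\emph{$p$-cover} we mean a connected Galois \'etale cover $C'\to C$ of $p$-power
degree. Limits over $p$-covers are taken along the directed set which they form.
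Let $U(A/C')$ be the identity component of the Tate--Shafarevich scheme of $A$
over $C'$.

\begin{thm}\label{thm:finite}
Let $A$ and $F$ be as in Theorem \ref{thm:main}, and assume $h(A)=h_{\min}(A)$.
Then $\dim U(A/C')[p]=o([C':C])$ as $C'$ runs over the $p$-covers of $C$.
\end{thm}

These results will be proved in \S\ref{sec:lie}. The idea is to regard a
homomorphism $\Ga\to U(A/C)$ as a family of torsors with a parameter $u$.
Rescaling $u$ by functions on $C$ makes such families the global sections of a
quasi-coherent sheaf (\S\ref{sec:fam}, \S\ref{sec:sel}). If this sheaf has many
sections on all $p$-covers, then Faltings' criterion for semi-stability gives a
submodule with positive Euler characteristic (\S\ref{sec:mod}). When the genus
is large, we show that such a submodule comes from a subgroup scheme of $A[p]$
(\S\ref{sec:genus}); this step rests on Sun's inequality for Frobenius direct
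images. Finally, the reciprocity law shows that dividing by a suitable subgroup
lowers the height (\S\ref{sec:sel}).

\begin{rem}
(1) For a semi-stable elliptic curve $E$ whose $j$-invariant is non-constant of
inseparable degree $p^m$, the formula reads $\mu=ef(1-p^{-m})h(E)$.

(2) We do not remove the condition on the Hasse--Witt matrix, and we do not make
$c(A)$ explicit. The finiteness of Tate--Shafarevich groups is neither used nor
proved.
\end{rem}

\section{Tate--Shafarevich schemes over the base $F\overline{\F}_q$}
From now on, we put $k=\overline{\F}_q$ and $K=Fk=k(C)$. For an abelian variety
$A/K$ with N\'eron model $\cA$ over $C$, we put
$h_C(A)=-\deg \mathrm{Lie}(\cA)$. If $A$ comes from $F_0$ and (SS) holds, then
$h_C(A)=e\,h(A)$, and the same is true for every isogenous variety. We collect
the known results which we need.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm (\cite[\S\S 2.3, 2.7, 3.4]{Su})} There is a complex
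$R\mathbf{\Gamma}(C,\cA)$ of sheaves on the ind-rational pro-\'etale site of $k$
whose derived sections over a perfect field $k'$ are $R\Gamma(C_{k'},\cA)$.
Perfect commutative algebraic groups form a full subcategory of these sheaves,
stable under extension. The sheaf $\mathbf{H}^0$ is an extension of a finitely
generated group by the perfection of an abelian variety. The sheaf
$\mathbf{H}^1$ is a perfect group scheme whose $p$-torsion is algebraic and
whose identity component $U(A/C)$ is unipotent. It descends to any finite field
over which $A$ and $C$ are defined. The groups $U(A/C)$ and $U(A^\vee/C)$ are
Serre dual up to isogeny, functorially in $A$.
\item {\rm (\cite[\S\S 2.3--2.4]{LLSTT})} If $A$ is defined over $F$, then
$\mu(X(A/\fpinf)/p^a)=f\dim U(A/C)[p^a]$ for every $a\ge1$.
\item {\rm (\cite[\S 4]{LLSTT} for semi-stable $A$, \cite{GRS} in general)} If
$A$ and $A'$ are isogenous, then $\dim U(A/C)-\dim U(A'/C)=h_C(A)-h_C(A')$.
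\end{enumerate}
\end{thm}

For an isogeny $\phi:A\to A'$, let $d(\phi)$ be the dimension of the kernel of
$U(A/C)\to U(A'/C)$. By duality the cokernel has dimension $d(\phi^\vee)$. Hence
\begin{equation}\label{eq:height}
d(\phi)-d(\phi^\vee)=h_C(A)-h_C(A').
\end{equation}

\section{Modules over $\cO_C[\tau]$}\label{sec:mod}
Let $\Fr$ be the absolute Frobenius of $C$, and let $\cO[\tau]$ be the sheaf of
twisted polynomial rings with $\tau c=c^p\tau$. By a module we mean a
quasi-coherent right $\cO[\tau]$-module $M$. Thus $\tau$ is a linear map
$\Fr_*M\to M$, as for the Cartier modules of \cite{BB}. Ranks of modules are
taken over $\cO$ unless we say otherwise.

\begin{defn}
A module $M$ is \emph{good} if it has an exhaustive increasing filtration by
coherent subsheaves $M_m$ such that $M_m\tau\subset M_{m+1}$ and
$\tau:\Fr_*\gr_mM\to\gr_{m+1}M$ is an isomorphism for all $m\ge m_0$. We put
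$\chi(M)=\chi(C,\gr_mM)$ for $m\ge m_0$. Good $K[\tau]$-modules are defined in
the same way.
\end{defn}

For any module $M$, let $r^i(M)$ be the rank of $H^i(C,M)$ over $k[\tau]$.

\begin{lem}\label{lem:good}
\begin{enumerate}
\item A finitely generated submodule of a good module is good for the induced
filtration. Good modules are stable under kernels, cokernels and extensions. The
same holds over $K[\tau]$.
\item A finitely generated $\cO[\tau]$-submodule of a good $K[\tau]$-module is
good for the induced filtration. In particular, a finitely generated
torsion-free module of finite rank is coherent over $\cO$.
\item If $M$ is good, then $\chi(M)=r^0(M)-r^1(M)$. Hence $\chi$ is independent
of the filtration and additive. For $m\ge m_0$ we have
\begin{equation}\label{eq:lower}
h^0(C,M_m)\ge \chi(C,M_{m_0-1})+(m-m_0+1)\,r^0(M).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $Y$ be generated by $Y_{m_1}=Y\cap M_{m_1}$ with $m_1\ge m_0$. Then
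$Y=Y_{m_1}+Y\tau$. Since $\tau$ raises every degree $\ge m_0$ by exactly one, we
get $Y_{m+1}=Y_{m_1}+Y_m\tau$ for $m\ge m_1$. So the induced filtrations on $Y$
and on $M/Y$ are good. Applying this to $E\otimes\cO[\tau]=\bigoplus_i\Fr^i_*E$
with $E$ coherent, we see that locally finitely presented modules are good.
Conversely, for a good $M$ the map $y\otimes1\mapsto y\otimes\tau-y\tau\otimes1$
gives a sequence
\begin{equation}\label{eq:pres}
0\to \Fr_*M_{m_0-1}\otimes\cO[\tau]\to M_{m_0}\otimes\cO[\tau]\to M\to0,
\end{equation}
which is exact, as one checks on graded pieces. Thus the good modules are the
coherent modules over a right coherent sheaf of rings, and (1) follows.

(2) Let $V$ be the ambient module. Suppose that $Y$ is generated by a subsheaf
of a lattice $E$ in $V_{m_1}$, with $m_1\ge m_0$. Choose $D\ge0$ with
$(E\cap V_{m_1-1})\tau\subset E(D)$. Then $E'=E(2D)$ satisfies
$(E'\cap V_{m_1-1})\tau\subset E'$. By induction on $n$, a sum
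$\sum_{i\le n}y_i\tau^i$ with $y_i\in E'$ which lies in $V_{m_1}$ lies in $E'$.
Hence $Y\cap V_{m_1}$ is coherent, and we conclude as in (1).

(3) The cohomology groups of the first two terms of \eqref{eq:pres} are free
$k[\tau]$-modules. This gives the formula for $\chi(M)$, and shows that
$H^1(C,M_{m_0})$ generates $H^1(C,M)$. Therefore
$h^1(C,M_m)\ge(m-m_0+1)r^1(M)$. Adding
$\chi(C,M_m)=\chi(C,M_{m_0-1})+(m-m_0+1)\chi(M)$ gives \eqref{eq:lower}.
\end{proof}

The pullback of a good module to a $p$-cover $C'$ is good with the same $m_0$,
and $\chi$ is multiplied by the degree. We write $r^i(C',M)$ for its ranks.

\begin{lem}\label{lem:faltings}
Assume {\rm (HW)} and $g\ge2$. If all Harder--Narasimhan slopes of a vector
bundle $E$ are at most $g-1$, then $h^0(C',E)=o([C':C])$ over the $p$-covers.
\end{lem}
\begin{proof}
We may assume that $E$ is semi-stable. By Faltings' criterion (\cite{Fa}; see
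also \cite{BH}), there is a bundle $V_1\neq0$ with $H^*(C,E\otimes V_1)=0$. Its
degree is non-negative. So it has a subsheaf $V$ of the same rank $n$ and of
degree $0$, and $H^0(C,E\otimes V)=0$. This vanishing holds on a dense open
substack of the smooth irreducible stack of bundles of rank $n$ and degree $0$.

The maximal pro-$p$ quotient $\Pi$ of $\pi_1(C)$ is free of rank $g$, and
$H^1(\Pi,k)=H^1(C,\cO)$ by (HW). Send the free generators to
$1+T_1,\dots,1+T_g$, where the $T_l$ are $n\times n$ matrices of formal
variables. The associated deformation of the trivial bundle has bijective
Kodaira--Spencer map. Hence it is versal, and its generic member lies in the
above open substack. By restricting to a general formal arc, we obtain a
representation $\Pi\to GL_n(k[[t]])$ with the same property. Let $\mathcal W_j$
be the bundle associated to $W_j=(k[t]/t^j)^n$. Then
$h^0(C,E\otimes\mathcal W_j)$ is bounded as $j\to\infty$.

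Let $C'$ be a $p$-cover through whose group $P$ the action on $W_j$ factors. The
representation $W_j\otimes k[P]$ is isomorphic to $k[P]^{nj}$. It is also a
successive extension of $\sharp P$ copies of $W_j$. Hence
$nj\cdot h^0(C',E)\le \sharp P\cdot h^0(C,E\otimes\mathcal W_j)$, which proves
the lemma.
\end{proof}

\begin{prop}\label{prop:tower}
Assume {\rm (HW)} and $g\ge2$. Let $M$ be a torsion-free good module all of
whose good submodules have $\chi\le0$. Then $r^0(C',M)=o([C':C])$.
\end{prop}
\begin{proof}
Put $n=[C':C]$ and fix $m>m_0\geq 0$. Let $E\subset M_m$ be the step of the
Harder--Narasimhan filtration with slopes greater than $g-1$, and let $Y$ be the
submodule which it generates. By Lemma \ref{lem:faltings} and Serre duality,
$h^0(C',M_m/E)$ and $h^1(C',E)$ are $o(n)$. Therefore
$$
r^0(C',Y)=n\chi(Y)+r^1(C',Y)\le h^1(C',E)=o(n).
$$
For $j>m_0$, sections of $M_j$ whose images in $\gr_jM$ are independent over $k$
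are independent over $k[\tau]$. Hence
$h^0(C',E)\le h^0(C',M_{m_0})+m\,r^0(C',Y)$. We also have
$h^0(C',M_{m_0})\le n\,h^0(C,M_{m_0})$, because $C'$ is a $p$-cover. Now
\eqref{eq:lower} on $C'$ gives
$$
\limsup \frac{r^0(C',M)}{n}\le
\frac{h^0(C,M_{m_0})-\chi(C,M_{m_0-1})}{m-m_0+1},
$$
and we let $m$ tend to infinity.
\end{proof}

\section{Additive families of torsors}\label{sec:fam}
All finite group schemes below are commutative and killed by $p$, and their
cohomology is flat cohomology. For such an $N$, we denote by $N^m$ its maximal
multiplicative subgroup, by $N^u=N/N^m$ its unipotent quotient, and by $N^*$ its
Cartier dual. We use the following facts over an arbitrary field of
characteristic $p$ (cf.\ \cite{DG}).
\begin{itemize}
\item A unipotent $N$ embeds in a split smooth connected commutative unipotent
group $P$, for instance a product of Witt groups. Both $P$ and $P/N$ are affine
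spaces, and $P$-torsors over affine schemes are trivial. So every $N$-torsor
over an affine scheme is a pullback of $P\to P/N$.
\item A group killed by the Verschiebung is the kernel of a map
\begin{equation}\label{eq:psi}
\psi:\Ga^r\to\Ga^r,\qquad \psi(a)=a^{(p)}-ba,
\end{equation}
where $b$ is a matrix and $a^{(p)}$ is the vector of $p$-th powers.
\item A simple unipotent group is $\alpha_p$ or is \'etale, so it is killed by
the Verschiebung.
\end{itemize}

Let $R$ be a separable algebraic extension of $F$, with separable closure $R^s$.
We take $R=K$ unless we say otherwise.

\begin{defn}
For $N$ over $R$, let $\E(N)$ be the group of classes $x(u)\in H^1(R[u],N)$ such
that $x(u_1+u_2)=x(u_1)+x(u_2)$ in $H^1(R[u_1,u_2],N)$. It is a right
$R[\tau]$-module by $(xc)(u)=x(cu)$ and $(x\tau)(u)=x(u^p)$.
\end{defn}

For a polynomial ring $R'$ over $R$, we recall that
$H^2(R',\mu_p)$ is the quotient of $\Omega^1_{R'}/dR'$ by the image of
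$1-\Car^{-1}$, where $\Car$ is the Cartier operator (cf.\ \cite{Ka}). For a
place $v$ of $K$, taking the residue at $v$ gives a map
\begin{equation}\label{eq:res}
\mathrm{Res}_v:H^2(K[u_1,\dots,u_n],\mu_p)\longrightarrow
k[u_1^{1/p^\infty},\dots,u_n^{1/p^\infty}]/\wp,
\end{equation}
where $\wp(a)=a^p-a$. Over a finite constant field, the local invariant is the
trace of the residue.

\begin{prop}\label{prop:E}
\begin{enumerate}
\item The functor $\E$ is left exact and commutes with separable algebraic
extensions of $R$.
\item If $N\to N''$ is surjective with unipotent kernel, then the image of
$\E(N)$ contains $\E(N'')\tau^n$ for some $n$.
\item For $N=\Ker(\psi)$ as in \eqref{eq:psi}, $\E(N)$ is the cokernel of $\psi$
on the additive polynomials $\sum x_ju^{p^j}$ with $x_j\in R^r$. The images
$\E(N)_m$ of the polynomials of degree at most $p^m$ form a good filtration. For
$m\ge1$ we have $\gr_m=(R/R^p)^r$, on which $c\in R$ acts by $c^{p^m}$.
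\item $\E(N)$ is good, and $\E(N)\to\E(N^u)$ is injective with
finite-dimensional cokernel.
\item If $x_1,\dots,x_r\in\E(N)$ are independent over $k[\tau]$, then the map
$k^r\to H^1(K,N)$, $(a_i)\mapsto\sum x_i(a_i)$, has finite kernel.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Points of a finite scheme over a polynomial ring are constant. So the
classes vanishing at the origin form a left exact functor. By the
Hochschild--Serre spectral sequence they also satisfy Galois descent, since
evaluation at the origin splits off $H^*(\Gal(R^s/R),N(R^s))$. Hilbert's
Theorem 90 now gives (1). For (2)--(4) we may thus assume $R=R^s$. Then a
unipotent group has a composition series with factors $\alpha_p$ and $\Z/p$.

(2) We may assume that the kernel is $\alpha_p$ or $\Z/p$. Its $H^2$ vanishes on
affine schemes, so an element of $\E(N'')$ lifts to $x\in H^1(R[u],N)$ with
$x(0)=0$. Then $\gamma=x(u_1+u_2)-x(u_1)-x(u_2)$ is a symmetric $2$-cocycle with
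values in the cohomology of the kernel. Since $px=0$, it satisfies
\begin{equation}\label{eq:killed}
\textstyle\sum_{i=1}^{p-1}\gamma(iu,u)=0.
\end{equation}
By Lazard's lemma \cite{La}, a symmetric polynomial $2$-cocycle with
coefficients in an $\F_p$-vector space is a coboundary plus a combination of the
cocycles $((u_1+u_2)^{p^j}-u_1^{p^j}-u_2^{p^j})/p$. The latter are excluded by
\eqref{eq:killed}.

For $\alpha_p$, replace $u$ by $u^p$. Then $\gamma$ is a polynomial in
$u_1^p,u_2^p$ with coefficients in $R/R^p$, so it is a coboundary. For $\Z/p$,
the classes vanishing at the origin are uniquely represented by elements of
$\overline R[u_1^{1/p^\infty},u_2^{1/p^\infty},\dots]$ whose homogeneous parts
have integral degree prime to $p$. So Lazard's lemma applies again. Correcting
$x$ proves (2).

(3) The binomial theorem shows that every additive class for $\alpha_p$ or
$\Z/p$ is represented by an additive polynomial. The general case follows from
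(1) by putting $b$ in triangular form. If $\psi(a)$ is additive, then so is
$a-a(0)$, and $\deg\psi(a)=p\deg a$ for non-constant $a$. This gives the
remaining assertions.

(4) For unipotent $N$, goodness follows from (1)--(3), since a submodule of
finite codimension in a good $R[\tau]$-module is good. In general $N^m$ is a
power of $\mu_p$, and $\mu_p$-torsors over polynomial rings are constant. So
$\E(N)$ is the kernel of the connecting map $\E(N^u)\to H^2(R[u],N^m)$. Let $Z$
be the image of this map. It is finitely generated, so $Z/Z\tau$ has finite
dimension. It remains to bound $Z\tau$.

Let $\beta\in H^2(R[u],\mu_p)$ be additive. Then $\beta\tau$ is represented by
$\sum_{n\ge1}\omega_nu^n$ with $\omega_n\in\Omega^1_R$. Since
$\omega u^{pn}\equiv\Car(\omega)u^n$, we may assume that only $n$ prime to $p$
occur. Everything is defined over a finite extension $K'$ of $K$. For $c\in K'$
and a place $v$ of $K'$, the class $\sum\mathrm{Res}_v(c^n\omega_n)u^n$ is
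additive. Hence $\mathrm{Res}_v(c^n\omega_n)=0$ for $n>1$. The $n$-th powers
generate $K'_v$ additively, so $\omega_n=0$ for $n>1$. Thus $\beta\tau$ lies in
the one-dimensional space $\Omega^1_R\,u$.

(5) We may assume that $N$ is unipotent and, after a finite separable extension
of $K$, that its composition factors are $\alpha_p$ and $\Z/p$. Represent
$\sum x_i(u_i)$ by a polynomial map to $P/N$. Since $P\to P/N$ is finite, the
lifts to $P(K)$ of its values on $k^r$ have bounded poles. So the kernel is a
constructible subgroup of $k^r$, hence closed. If it is infinite, it contains a
non-zero image of $\Ga$. Then some non-trivial $k[\tau]$-combination of the
$x_i$ vanishes on $k$.

It suffices to show that a family $x$ with finitely many values on $k$ is
$k[\tau]$-torsion. By (1) we reduce to the two simple cases. For $\alpha_p$, we
have $\sum a^{p^j}dx_j=0$ for infinitely many $a$, so $x\tau=0$. For $\Z/p$, we
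may write $x=cu^{p^m}$. If $c$ has a pole, then the polar part of $ca^{p^m}$ is
trivial modulo $\wp$ for only finitely many $a$. Hence $c\in k$, and $x$ is
torsion.
\end{proof}

Two subspaces are \emph{commensurable} if their intersection has finite
codimension in both. By (1)--(3), we have the following fact for subgroups
$N_1,N_2$ of a unipotent group:
\begin{equation}\label{eq:mono}
\text{if $\E(N_1)\cap\E(N_2)$ has finite codimension in $\E(N_1)$, then
$N_1\subset N_2$.}
\end{equation}

\section{Selmer sheaves and heights}\label{sec:sel}
In this section, $\phi:A\to A'$ is an isogeny over $K$ whose kernel $N$ is
killed by $p$.

\begin{defn}
An element $x\in\E(N)$ is \emph{integral at} $v\in C$ if $x(c)$ maps to zero in
$H^1(\mathrm{Frac}(\cO'),A)$ for every $c\in\cO'$ and every complete discrete
valuation ring $\cO'$ with separably closed residue field which dominates
$\cO_v$.
\end{defn}

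These elements form an $\cO_v[\tau]$-module. A given $x$ is integral at almost
all $v$, because its $A$-torsor spreads out. This torsor is smooth over the
$u$-line and has a point over $u=0$, hence an analytic section over a small
$v$-adic disc. So $xz^n$ is integral at $v$ for a uniformizer $z$ and large $n$.
Thus the integral elements form a module $\cS(\phi)$ with generic fiber $\E(N)$.
By Galois descent, its formation commutes with pullback to $p$-covers.

\begin{lem}\label{lem:rank}
We have $r^0(\cS(\phi))=d(\phi)$.
\end{lem}
\begin{proof}
The group $\Delta=A'(K)/\phi A(K)$ is finite. By Proposition \ref{prop:E}(5),
$r$ independent sections give a map $k^r\to H^1(C,\cA)[\phi]$ with finite
kernel. It commutes with a power of the Frobenius of $k$. Counting points over
finite fields, we get $r\le d(\phi)$.

For the converse, let $\mathcal N=[\cA\to\cA']$, in degrees $0$ and $1$. The
sheaf $\mathbf S=\mathbf H^1(C,\mathcal N)$ is an extension of
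$\mathbf H^1(C,\cA)[\phi]$ by $\Delta$. So it is a perfect algebraic group of
dimension $d(\phi)$, killed by $p$. Restriction to a good closed fiber, followed
by a projection, gives a retraction of $R\mathbf\Gamma(C,\mathcal N)$ onto
$\mathbf H^0(C,\mathcal N)=N(K)$. Hence $\mathbf S(k')$ is a direct summand of
$H^1(C_{k'},\mathcal N)$, functorially in perfect fields $k'$.

Take a homomorphism from the perfection of $\Ga$ to $\mathbf S$, and evaluate it
at the generic point. After we replace $u$ by a $p$-power root, we get a class
$s\in H^1(C\times T,\mathcal N)$, for a dense open $T\subset\mathbb A^1_k$, such
that $s(u_1+u_2)=s(u_1)+s(u_2)$ generically. Generic isomorphisms of $N$-torsors
extend over normal schemes. So for general $a\in k$, the classes $s(u)$ and
$s(u+a)-s(a)$ glue to a class $x\in H^1(K[u],N)$, and $x$ is additive. For
$c\in\cO'$ as in the definition, choose $a\in T(k)$ with $c+a\in T(\cO')$. Then
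the image of $x(c)=x(c+a)-x(a)$ comes from $H^1(\cO',\cA)=0$. So $x$ is a
section of $\cS(\phi)$.

The identity component of $\mathbf S$ is the perfection of $\Ga^{d(\phi)}$. Its
coordinate axes give $d(\phi)$ sections, and their generic values show that they
are independent.
\end{proof}

In particular, good submodules of $\cS(\phi)$ have $\chi\le d(\phi)$. Among
those with generic fiber $\E(N)$, choose $M(\phi)$ with $\chi$ maximal. A good
module of finite rank has torsion graded pieces in large degrees. So it has
$\chi\ge0$, with equality only if it is coherent over $\cO$. This has two
consequences.

First, $\cS(\phi)/M(\phi)$ is a union of submodules of finite length. Hence, for
every $p$-cover $C'$,
\begin{equation}\label{eq:covers}
r^0(C',M(\phi))=\dim\Ker[U(A/C')\to U(A'/C')].
\end{equation}
Second, if $M\subset\cS(\phi)$ is good and its generic fiber $M_K$ has finite
codimension in $\E(N)$, then $\chi(M)\le\chi(M+M(\phi))=\chi(M(\phi))$.

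\begin{prop}\label{prop:height}
Assume that $N$ has no non-trivial multiplicative quotient. Let
$M\subset\cS(\phi)$ be a good submodule such that $M_K$ has finite codimension
in $\E(N)$. Then $\chi(M)\le h_C(A)-h_C(A')$.
\end{prop}
\begin{proof}
We may assume $M=M(\phi)$. By \eqref{eq:height} and \eqref{eq:covers}, it
suffices to prove $r^1(M)\ge d(\phi^\vee)$.

Fix a place $v$ of good reduction at which $0\to N^m\to N\to N^u\to0$ extends to
an exact sequence of finite flat groups with multiplicative kernel. For
$\xi\in\E(N)$ and $y\in\E(N^*)$, the residue \eqref{eq:res} of
$\xi(u_1)\cup y(u_2)$ is additive in each variable. So it is uniquely of the
form $\sum_{j\in\Z}\beta_ju_1^{p^j}u_2$. Put
$$
[\xi,y]=\textstyle\sum\beta_j\tau^j\in k[\tau^{\pm1}].
$$
We have $[\xi\rho,y\sigma]=\sigma^*[\xi,y]\rho$ for $\rho,\sigma\in k[\tau]$,
where $*$ is the anti-involution which fixes $k$ and inverts $\tau$.

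Let $Q$ run over the powers of $q$ such that the data are defined over
$K_Q=F\F_Q$. Below, ``bounded'' means bounded independently of $Q$. For
$a,b\in\F_Q$, the local invariant of $\xi(a)\cup y(b)$ at $v$ is, up to sign,
$\mathrm{Tr}_{\F_Q/\F_p}(\sum\beta_ja^{p^j}b)$. If $[\xi,y]\ne0$, this pairing
on $\F_Q$ has bounded kernels. We use local duality and the orthogonality of the
local Kummer images \cite[III, \S\S 6--7]{Mi}.

\begin{claim}\label{claim:pair}
Let $y$ be a global section of $\cS(\phi^\vee)$.
\begin{enumerate}
\item If $\xi$ is integral at $v$, or at every place other than $v$, then
$[\xi,y]=0$.
\item If $y$ is not $k[\tau]$-torsion, then $[\xi,y]\neq0$ for some
$\xi\in\E(N)$.
\end{enumerate}
\end{claim}

We first finish the proof, admitting the claim. Let $y_1,\dots,y_d$ be
independent sections of $\cS(\phi^\vee)$, with $d=d(\phi^\vee)$. By (2), the map
$\xi\mapsto([\xi,y_j])_j$ has image of rank $d$ over $k[\tau]$. By (1), it
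factors through
$$
\E(N)/\bigl(M_v+H^0(C\setminus\{v\},M)\bigr)=H^1(C,M).
$$
Hence $r^1(M)\ge d$.

We prove (1). At a place where $\xi$ is integral, the images of $\xi(a)$ and
$y(b)$ in the local cohomology of $A$ and $A'^\vee$ are unramified. The
unramified subgroups vanish at good places and have bounded order at bad places
\cite[I, 3.8]{Mi}. So, for $a$ and $b$ in subgroups of bounded index, both
classes are Kummer classes at all such places, and the local invariants there
vanish. The sum of all local invariants is zero. In either case, the pairing at
$v$ thus vanishes on subgroups of bounded index. This forces $[\xi,y]=0$.

We prove (2). By hypothesis $N^*(K^s)=0$. An $N^*$-torsor with a point over the
completion has a point over $K^s$, which is unique and therefore rational. So
localization at $v$ is injective. By Proposition \ref{prop:E}(5), $y(\F_Q)$ is a
subgroup of $H^1(\cO_{Q,v},N^*)$ of unbounded order, where $\cO_{Q,v}$ is the
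ring of integers of the completion $K_{Q,v}$. By local duality, it suffices to
show that the classes $\xi(1)$, for $\xi$ defined over $K_Q$, form a subgroup of
bounded index in $H^1(K_{Q,v},N)/H^1(\cO_{Q,v},N)$.

The corresponding quotient for $N^m$ has bounded order, and
$H^2(\cO_{Q,v},N^m)=0$. So we may check the assertion in the quotient for $N^u$.
Take $\E$ over $K_Q$. By Proposition \ref{prop:E}(2) and (3), every class in
$H^1(K_Q,N^u)$ is $x(1)$ for some $x\in\E(N^u)$. These classes are dense in the
local group, since $P/N^u$ is an affine space.

Let $Z=\E(N^u)/\E(N)$. Let $Z_0\subset Z$ be the image of the elements integral
at $v$ for the isogeny $A/N^m\to A'$; it contains a lattice. A character of
$Z/(Z_0+Z(1-\tau))$ is, by the residue pairing, a fixed vector of the $p$-linear
operator adjoint to $\tau$. Hence this group has order at most $p^{\dim Z}$. So
all $x$ in a subgroup of bounded index can be written as
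$x=\xi+x_1(1-\tau)+x_2$, with $\xi\in\E(N)$ and $x_2$ integral at $v$. Then
$x(1)\equiv\xi(1)$ modulo $H^1(\cO_{Q,v},N^u)$. This completes the proof of the
claim and of the proposition.
\end{proof}

\section{A result over curves of large genus}\label{sec:genus}
This section is devoted to the following proposition. We write $\cS(A)$ for the
Selmer sheaf of multiplication by $p$ on $A$, and we regard it inside
$\E(A[p]^u)$.

\begin{prop}\label{prop:subgroup}
For every $A/F_0$ there is a constant $c$ with the following property. If
$g\ge ce$ and $M\subset\cS(A)$ is a good submodule with $\chi(M)\ge0$, then
$M_K$ is commensurable with $\E(N')$ for a subgroup $N'$ of $A[p]^u$ over $K$.
\end{prop}

Suppose that this is false, and take a sequence of counterexamples $(C_i,M_i)$
with $e_i/g_i\to0$. Fix a non-principal ultrafilter on the indices. Through this
section we drop the index $i$. Assertions are meant for almost all $i$, and
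$o(g)$ refers to the limit along the ultrafilter.

An effective divisor is \emph{small} if its degree is $o(g)$. A coherent sheaf
or a good module is \emph{large} if $\chi\ge-o(g)$. The sequences of functions
of degree $o(g)$ form a field $K^\flat$, which contains $F_0$. An object of
finite type over $K^\flat$ gives one over $K$, and the zeros and poles of its
finitely many non-zero coefficients are bounded by a small divisor. We often use
the following remark: if a large object is an extension of two objects with
$\chi\le o(g)$, then both are large.

Put $\Omega=\Omega^1_C$, and consider the bundles
$$
\cB=\Fr_*\cO/\cO\subset\Fr_*\Omega,\qquad
\cB_2=\Ker(\Car^2)\subset\Fr^2_*\Omega,\qquad
\cB_2'=\Fr^2_*\cO/\cO .
$$
There is an exact sequence $0\to\Fr_*\cB\to\cB_2\to\cB\to0$. Its dual with
values in $\Omega$ is $0\to\cB\to\cB_2'\to\Fr_*\cB\to0$.

\begin{lem}\label{lem:sun}
Fix $r$. Let $D$ be small, let $j\ge0$ be arbitrary (it may depend on $i$), and
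let $W$ be $\cB^r$, $\cB_2$ or $\cB_2'$. Every subsheaf of $\Fr_*^j(W(D))$ has
$\chi\le o(g)$. A large subsheaf agrees generically with $\Fr^j_*W'$ for a
subbundle $W'\subset W$, and the following hold.
\begin{enumerate}
\item If $W=\cB^r$, then $W'$ is generically $\cB\otimes V$ for a subspace
$V\subset(K^\flat)^r$.
\item If $W=\cB_2$, then $W'$ is zero or contains $\Fr_*\cB$.
\item If $W=\cB_2'$, then $W'$ is zero or contains $\cB$.
\end{enumerate}
\end{lem}
\begin{proof}
We recall the argument of Sun \cite{Sun}. For a bundle $E$, the canonical
filtration of $\Fr^*\Fr_*E$ has graded pieces $E\otimes\Omega^l$ for
$0\le l<p$, and the canonical connection identifies consecutive pieces up to a
twist by $\Omega$ \cite{JRXY}. A subsheaf $\mathcal F\subset\Fr_*E$ therefore
has graded pieces $E_l\otimes\Omega^l$ with
$E\supset E_0\supset\dots\supset E_{p-1}$, and $\mathcal F\subset\Fr_*E_0$. If
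$r_l$ is the rank of $E_l$, then
\begin{equation}\label{eq:sun}
\chi(\mathcal F)=\frac1p\sum_l\chi(E_l)-\frac{g-1}{p}\sum_l(p-1-2l)\,r_l .
\end{equation}
The last sum is zero if the $r_l$ are equal, and at least $p-1$ otherwise. So
$E$ and $\Fr_*E$ have the same maximum $\chi_{\max}$ of $\chi$ on subsheaves. If
$\chi(\mathcal F)>\chi_{\max}-(g-1)/2$, then $\mathcal F$ has full rank in
$\Fr_*E_0$, and $\chi(E_0)\ge\chi(\mathcal F)$.

The bundle $\Fr^*\cB$ has graded pieces $\Omega,\dots,\Omega^{p-1}$. By
\eqref{eq:sun} for $E=\Omega$, a subsheaf of $\cB$ of rank $s$ has
$\chi\le-s(p-1-s)(g-1)/p$ (the stability of $\cB$ is due to Joshi \cite{Jo}). So
a large subsheaf of $\cB(D)$ is zero or has colength $o(g)$. This gives the
bound $\chi\le o(g)$ for all three $W$. By iterating the previous paragraph, we
are reduced to $j=0$.

(1) Filtering by the coordinates, we see that a large subsheaf projects
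injectively, with colength $o(g)$, to the sum of some of the factors. So it is
generically the graph of a matrix of maps $\cB\to\cB(D')$, with $D'$ small. The
adjoint $\Fr^*\cB\to\Omega(pD')$ of such a map kills the pieces $\Omega^l$ with
$l\ge2$, for degree reasons. Hence the map is $\omega\mapsto t\omega$ for some
$t\in K^\flat$. It preserves exact forms, so $dt=0$. Thus it is the scalar
$t^{1/p}\in K^\flat$ for the $\cO$-module structure of $\cB$.

(2) Otherwise $W'$ is generically a complement of $\Fr_*\cB$, and we get a
non-zero map $\cB\to\Fr^2_*(\Omega(D'))$ with $D'$ small. But $\Fr^{2*}\cB$ has
graded pieces $\Omega^{pl}$ with $l\ge1$, so it has no non-zero map to
$\Omega(D')$.

(3) This follows from (2) by taking orthogonal complements.
\end{proof}

Let $N\subset P$ be a unipotent group over $K^\flat$. For $v\in C$, let
$\mathcal K_v$ be the completed maximal unramified extension of $K(u)$ for the
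Gauss valuation.

\begin{defn}
A module $M\subset\E(N)$ is \emph{bounded} if there is a small divisor
$\sum n_vv$ such that, for all $v$ and all $x\in M_v$, the class
$x(u)\in H^1(\mathcal K_v,N)$ comes from a point of $(P/N)(\mathcal K_v)$ whose
coordinates have poles of order at most $n_v$.
\end{defn}

Polynomial maps over $K^\flat$ preserve bounds of this kind. For a homomorphism
$N\to N_1\subset P_1$, the induced $N_1$-torsor on $P/N$ is pulled back by a
morphism $P/N\to P_1/N_1$. So boundedness is independent of $P$ and passes to
images. It passes to $M\cap\E(N')$ for $N'\subset N$, because $P/N'\to P/N$ is
finite.

The module $\cS(A)\subset\E(A[p]^u)$ is bounded. Indeed, for $x$ integral at
$v$, the class $x(u)$ comes from a point of $A(\mathcal K_v)$. In a projective
embedding, this point has integral coordinates on one of the standard affine
charts. On each chart, the torsor is pulled back by a morphism to $P/A[p]^u$
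defined over $F_0$.

So Proposition \ref{prop:subgroup} follows from the next claim.

\begin{claim}\label{claim:subgroup}
Let $N$ be unipotent over $K^\flat$, and let $M\subset\E(N)$ be good and
bounded. Then $\chi(M)\le o(g)$. If $M$ is large, then $M_K$ is commensurable
with $\E(N')$ for a subgroup $N'\subset N$ over $K^\flat$.
\end{claim}

We begin with two special cases.

\begin{lem}\label{lem:V0}
Claim \ref{claim:subgroup} holds if $N$ is killed by the Verschiebung.
\end{lem}
\begin{proof}
Write $N=\Ker(\psi)$ as in \eqref{eq:psi}, and put $M_m=M\cap\E(N)_m$. Let
$D=\sum n_vv$ bound $M$ and the poles of $b$.

\emph{Step 1: every $x\in M_{m,v}$ has a representative of degree at most $p^m$
with poles of order at most $2n_v$.} Suppose that a representative $x$ has a
pole of larger order. Take $a\in\mathcal K_v^r$ such that $x-\psi(a)$ has a pole
of order at most $n_v$. The order $\nu$ of the pole of $a$ satisfies
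$(p-1)\nu>n_v$. So the leading term of $x$ is $(z^{-\nu}\bar a)^{(p)}$, where
$z$ is a uniformizer and $\bar a$ has entries in the separable closure of
$k(u)$. The entries of $\bar a^{(p)}$ are additive polynomials with zero
derivative. Hence $\bar a$ is additive of degree at most $p^{m-1}$. Subtracting
$\psi(z^{-\nu}\bar a)$ lowers the order of the pole, and we repeat.

It follows that $\gr_mM\subset\Fr_*^{m-1}(\cB(2D)^r)$, so $\chi(M)\le o(g)$.
Suppose from now on that $M$ is large. By Lemma \ref{lem:sun}(1) and a change of
coordinates over $K^\flat$ (enlarging $D$), we may assume that for large $m$ the
sheaf $\gr_mM$ is generically the sum of the first $s$ factors. For $l\le s$,
its intersection $\mathcal F_{m,l}$ with the $l$-th factor is large.

\emph{Step 2: $b_{jl}=0$ for $l\le s<j$.} Fix a large $m$. A section $x$ of
$M_m$ which maps into $\mathcal F_{m,l}$ has a representative
$\sum_{n\le m}x_nu^{p^n}$ in which only the $l$-th coordinate of $x_m$ is
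non-zero. Put
$$
\theta(x)=b_{jl}^p\,x_{m,l}+x_{m-1,j}^p\in K/K^{p^2}.
$$
Another such representative changes $x_{m,l}$ by some $\alpha^p$, and
$x_{m-1,j}$ by $-b_{jl}\alpha$ plus a $p$-th power. So $\theta$ is well defined.
It vanishes on $M_{m-1}$, because $j>s$. By Step 1, it gives a linear map
$\mathcal F_{m,l}\to\Fr_*^{m-2}(\cB_2'(D'))$ with $D'$ small. If $b_{jl}\ne0$,
this map stays injective modulo $K^p$. Its image is then a non-zero large
subsheaf which meets $\Fr_*^{m-2}\cB$ trivially. This contradicts Lemma
\ref{lem:sun}(3).

Hence $\psi$ preserves $\Ga^s$. Put $N'=N\cap\Ga^s$. The quotient $N/N'$ is
described by the last $r-s$ coordinates.

\emph{Step 3: the image of $M$ in $\E(N/N')$ lies in $\E(N/N')_0$.} For large
$m$, the sheaf $M_m$ maps into $\E(N/N')_{m-1}$. Suppose that some element of
the image has positive degree. Applying powers of $\tau$ to it, we see that
there is a largest $\ell\ge1$ such that $M_m$ maps into $\E(N/N')_{m-\ell}$ for
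all large $m$. For some large $m$ and some $l$, we then get a non-zero map
$\mathcal F_{m,l}\to\Fr_*^{m-\ell-1}(\cB(2D))$. Its kernel is large, and it is
non-zero by comparison of ranks. By Lemma \ref{lem:sun}(1) the kernel has full
rank, which is a contradiction.

Thus $M_K\cap\E(N')$ has finite codimension in $M_K$. It has the same graded
pieces as $\E(N')$ in large degrees, and the lemma is proved.
\end{proof}

\begin{lem}\label{lem:witt}
Let $N$ be the kernel of $\psi:W_2\to W_2$, $\psi(x,y)=(x^p,y^p-bx)$, with
$b\in K^\flat$. Let $S\cong\alpha_p$ be the subgroup $x=0$. If $M\subset\E(N)$
is good, bounded, large and of infinite rank, then $M\cap\E(S)$ has infinite
rank.
\end{lem}
\begin{proof}
For $m\ge1$, let $\langle x,y\rangle_m$ be the class of the Witt vector
$(x,y)[u^{p^m}]=(xu^{p^m},yu^{p^{m+1}})$. This class is additive, because
$[u^{p^m}]$ is additive modulo $p$ and $pW_2\subset\psi(W_2)$. Let $\E'_m$ be
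generated by $\E(S)_{m+1}$ and the $\langle x,y\rangle_j$ with $1\le j\le m$.
The relation $\psi(\xi u^{p^{j-1}},0)=(\xi^pu^{p^j},-b\xi u^{p^{j-1}})$ shows
that the sequence
$$
0\to\E(S)_{m+1}\to\E'_m\to\textstyle\bigoplus_{j=1}^m(K/K^p)\,u^{p^j}\to0
$$
is exact, and that $\gr_m\E'=W_2(K)/W_2(K^p)$ for $m\geq2$. Serre's map
$(x,y)\mapsto x^{p-1}dx+dy$ \cite{Se} identifies this space with the generic
fiber of $\Fr_*^{m-1}\cB_2$. The union $\E'$ of the $\E'_m$ contains
$\E(N)\tau$. Since $\chi(M\tau)=\chi(M)$, we may assume $M\subset\E'$.

Take a local section of $M_m=M\cap\E'_m$. By Step 1 above, its image in
$\E(N/S)$ has coefficients $x_j$ whose poles are bounded by a small divisor. The
poles of the Witt sum $\sum_j(x_ju^{p^j},0)$ are bounded by $p$ times that
divisor. After subtracting this sum, we apply Step 1 to $S$. We conclude that
$\gr_mM\subset\Fr_*^{m-1}(\cB_2(D'))$ with $D'$ small.

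By Lemma \ref{lem:sun}(2), $\gr_mM$ has rank at least $p^m(p-1)$ for large $m$.
So the rank of $M_m$ is at least $p^{m+1}$ minus a constant. Its image in
$\E(N/S)$ has rank less than $p^m$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:subgroup}]
The bound $\chi(M)\le o(g)$ follows from Lemma \ref{lem:V0} by a composition
series. Hence, if $M$ is large, so are its intersection with $\E(N_1)$ and its
image in $\E(N/N_1)$, for every subgroup $N_1$ over $K^\flat$.

We prove the second assertion by induction on the order of $N$. We may assume
that $M$ has infinite rank. It suffices to find $N_1\ne0$ such that $M_K$
contains a subspace of finite codimension in $\E(N_1)$. Indeed, we then apply
the induction hypothesis to $N/N_1$ and use Proposition \ref{prop:E}(1) and (2).

Take a simple subgroup $S\subset N$. By induction, the image of $M_K$ in
$\E(N/S)$ is commensurable with some $\E(N'')$. If $N''=0$, put $N_2=S$.
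Otherwise, let $N_2$ be the inverse image of a simple subgroup $S'\subset N''$.
In both cases $M\cap\E(N_2)$ is bounded, large and of infinite rank. If the
Verschiebung kills $N_2$, then Lemma \ref{lem:V0} gives $N_1$.

Suppose that it does not. Then $N_2$ is not \'etale, and there is a non-zero map
$S'^{(p)}\to S$. So $S\cong S'\cong\alpha_p$. The space
$\mathrm{Ext}^1(\alpha_p,\Ga)$ is one-dimensional and is generated by the
restriction of $W_2$ \cite[III, \S6]{DG}. Hence $N_2$ embeds in $W_2$, with
$x^p=0$ and with $S$ given by $x=0$. On $N_2$, the function $y^p$ is a
homomorphism $S'\to\Ga$, so it equals $bx$ for some $b$. Now Lemma
\ref{lem:witt} applies, and Lemma \ref{lem:V0} shows that $N_1=S$ has the
required property. This proves the claim, and hence Proposition
\ref{prop:subgroup}.
\end{proof}

\section{$\mu$-invariants over a $p$-adic Lie extension $L$}\label{sec:lie}
The constant $c(A)$ is defined as follows. Choose $B$ isogenous to $A$ over
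$F_0$ with $h(B)=h_{\min}(A)$, taking $B=A$ if possible. Let $c(A)\geq 2$ be a
constant given by Proposition \ref{prop:subgroup} for $B$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By \eqref{eq:covers} and Proposition \ref{prop:tower}, it suffices to show that
every good submodule of $\cS(A)$ has $\chi\le0$. By Lemma \ref{lem:rank}, $\chi$
attains a maximum on these submodules. Suppose that the maximum is positive.

By Proposition \ref{prop:subgroup} and \eqref{eq:mono}, each submodule attaining
the maximum determines a subgroup of $A[p]^u$ over $K$. The sum of two such
submodules again attains the maximum, since
$\chi(M+M')=\chi(M)+\chi(M')-\chi(M\cap M')$. So there is a largest subgroup
$N'$ obtained in this way, say from $M$. It is stable under $\Gal(K/F_0)$, and
hence it is defined over $F_0$.

Let $\widetilde N\subset A[p]$ be the inverse image of $N'$. Let
$N\subset\widetilde N$ be the smallest subgroup with multiplicative quotient.
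Then $N$ is defined over $F_0$, it has no non-trivial multiplicative quotient
over $K$, and $\E(N)=\E(\widetilde N)$. Put $M^\circ=M\cap\E(N)$. The quotient
$M/M^\circ$ is torsion-free of finite rank, so $\chi(M^\circ)=\chi(M)$ by Lemma
\ref{lem:good}(2). Moreover, $M^\circ$ lies in the Selmer sheaf of $A\to A/N$,
and its generic fiber has finite codimension in $\E(N)$. Proposition
\ref{prop:height} and (SS) give
$$
0<\chi(M^\circ)\le e\,\bigl(h(A)-h(A/N)\bigr).
$$
This contradicts $h(A)=h_{\min}(A)$.
\end{proof}

Put $\Gamma=\Gal(\fpinf/F)$. By (HW), the Frobenius of $\F_q$ acts trivially on
$H^1(C,\Z/p)$. So the maximal unramified pro-$p$ extension of $F$ has group
$\Pi\rtimes\Gamma$, where $\Pi$ is the free pro-$p$ group of \S\ref{sec:mod}.
The terms of the lower central series of $\Pi$ cut out admissible extensions,
and every finite unramified Galois $p$-extension lies in one of them.

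Let $L$ be admissible. Put $G=\Gal(L/F)$ and $H=\Gal(L/\fpinf)$, and fix a
splitting $\Gamma\subset G$. Choose an open normal uniform subgroup $G_0$ of
$G$, and put $G_n=G_0^{p^n}$ and $H_n=H\cap G_n$. We write $\mu_\Gamma$ for the
$\mu$-invariant over $\La(\Gamma)$.

\begin{lem}\label{lem:limit}
For a finitely generated $\La(G)$-module $X$ killed by a power of $p$, we have
$\mu(X)=\lim_n\mu_\Gamma(X_{H_n})/[H:H_n]$.
\end{lem}
\begin{proof}
This is clear for $X'=\bigoplus\La(G)/p^{a_j}$. In general
$X_{(p)}\cong X'_{(p)}$ for such an $X'$. By clearing denominators, we get maps
in both directions between $X$ and $X'$ whose cokernels have $\mu=0$. Since
coinvariants are right exact, it remains to treat a torsion $\F_p[[G]]$-module
$X$. Ranks over an open subgroup are multiplied by the index. So
$\mu_\Gamma(X_{H_n})/[H:H_n]$ is the rank of $X_{H_n}$ over $\F_p[[G_n/H_n]]$
divided by $[G:G_n]$. This is at most $\dim X_{G_n}/[G:G_n]$, which tends to
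zero by the theorem of Harris \cite[\S 2]{BLLS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The field $L^{H_n}$ is the constant $\Z_p$-extension of a finite extension of
$F$ with constant field $\F_q$. It corresponds to a $p$-cover $C_n$ of degree
$[H:H_n]$. Every place splits completely in $L/\fpinf$. So the kernel and the
cokernel of $X(A/L)_{H_n}\to X(A/L^{H_n})$ are subquotients of the duals of
$H^j(H_n,A(L)[p^\infty])$ for $j=1,2$. These are finitely generated over $\Z_p$.
By \cite[Theorem 1.7]{OT} and Nakayama's lemma, $X(A/L)$ is finitely generated.
Theorem \ref{thm:known}(2) and Lemma \ref{lem:limit} give
\begin{equation}\label{eq:mulimit}
\mu(X(A/L)/p^a)=f\lim_n\frac{\dim U(A/C_n)[p^a]}{[C_n:C]},
\end{equation}
and the same holds for $B$.

By Theorem \ref{thm:finite}, there is a $p$-cover such that
$\dim U(B/C')[p]\le[C':C]/2f$ for every $p$-cover $C'$ which dominates it.
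Choose $F_1$ so that $F_1k$ contains its function field, and assume
$L\supset F_1$. By \eqref{eq:mulimit}, the integer $\mu(X(B/L)/p)$ is at most
$1/2$, so it is zero. Hence $X(B/L)_{(p)}=0$, which means that $X(B/L)$ is
torsion with $\mu=0$. The isogenous module $X(A/L)$ is torsion as well. Using
\eqref{eq:mulimit} again, we find that $\dim U(B/C_n)[p]=o([C_n:C])$.

Take an isogeny $\phi:A\to B$. Choose $a$ such that $p^a$ kills $X(A/L)_{(p)}$
and the $p$-part of $\Ker(\phi)$. The kernel of $U(A/C_n)\to U(B/C_n)$ lies in
$U(A/C_n)[p^a]$. Its codimension there and the dimension of the cokernel are
both at most $\dim U(B/C_n)[p^a]$, which is $o([C_n:C])$. By Theorem
\ref{thm:known}(3), we obtain
\begin{align*}
\dim U(A/C_n)[p^a]&=\dim U(A/C_n)-\dim U(B/C_n)+o([C_n:C])\\
&=[C_n:C]\cdot e\,\bigl(h(A)-h(B)\bigr)+o([C_n:C]).
\end{align*}
The formula for $\mu(X(A/L))$ now follows from \eqref{eq:mulimit}.
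\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose $w\in F_0$ with $n$ geometric poles, all of them simple and at places of
good reduction. Let $F$ be given by $y^p-y=w$. It has $e=p$ and genus
$pg_0+(p-1)(n-1)$, where $g_0$ is the genus of $F_0$. Its Hasse--Witt matrix is
invertible by the Deuring--Shafarevich formula. For large $n$, and after an
extension of the constant field, Theorem \ref{thm:main} applies to a variety $B$
of least height in the isogeny class.
\end{proof}

\begin{thebibliography}{LLSTT}
\bibitem[AB]{AB} K. Ardakov, K. A. Brown, \emph{Primeness, semiprimeness and
localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[BLLS]{BLLS} N. Bergeron, P. Linnell, W. L\"uck, R. Sauer, \emph{On the
growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014).
\bibitem[BH]{BH} I. Biswas, G. Hein, \emph{Generalization of a criterion for
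semistable vector bundles}, arXiv:0804.4120.
\bibitem[BB]{BB} M. Blickle, G. B\"ockle, \emph{Cartier modules: finiteness
results}, J. Reine Angew. Math. 661 (2011).
\bibitem[DG]{DG} M. Demazure, P. Gabriel, \emph{Groupes alg\'ebriques}, Masson,
1970.
\bibitem[Fa]{Fa} G. Faltings, \emph{Stable $G$-bundles and projective
connections}, J. Algebraic Geom. 2 (1993).
\bibitem[GRS]{GRS} S. Ghosh, J. Ray, T. Suzuki, \emph{On $\mu$-invariants and
isogenies for abelian varieties over function fields}, arXiv:2407.21431.
\bibitem[Gr]{Gr} R. Greenberg, \emph{Iwasawa theory for elliptic curves},
Lecture Notes in Math. 1716, Springer, 1999.
\bibitem[Ho]{Ho} S. Howson, \emph{Euler characteristics as invariants of Iwasawa
modules}, Proc. London Math. Soc. 85 (2002).
\bibitem[Jo]{Jo} K. Joshi, \emph{Stability and locally exact differentials on a
curve}, C. R. Math. Acad. Sci. Paris 338 (2004).
\bibitem[JRXY]{JRXY} K. Joshi, S. Ramanan, E. Z. Xia, J.-K. Yu, \emph{On vector
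bundles destabilized by Frobenius pull-back}, Compos. Math. 142 (2006).
\bibitem[Ka]{Ka} K. Kato, \emph{Galois cohomology of complete discrete valuation
fields}, Lecture Notes in Math. 967, Springer, 1982.
\bibitem[LLSTT]{LLSTT} K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan, F. Trihan,
\emph{On the $\mu$-invariants of abelian varieties over function fields of
positive characteristic}, Algebra Number Theory 15 (2021); arXiv:1909.00511.
\bibitem[La]{La} M. Lazard, \emph{Sur les groupes de Lie formels \`a un
param\`etre}, Bull. Soc. Math. France 83 (1955).
\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second
edition, 2006.
\bibitem[OT]{OT} T. Ochiai, F. Trihan, \emph{On the Selmer groups of abelian
varieties over function fields of characteristic $p>0$}, Math. Proc. Cambridge
Philos. Soc. 146 (2009); arXiv:0705.2608.
\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es
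alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia
algebraica, Mexico, 1958.
\bibitem[Sun]{Sun} X. Sun, \emph{Direct images of bundles under Frobenius
morphism}, Invent. Math. 173 (2008); arXiv:math/0611360.
\bibitem[Su]{Su} T. Suzuki, \emph{Duality for cohomology of curves with
coefficients in abelian varieties}, Nagoya Math. J. 240 (2020); arXiv:1803.09291.
\bibitem[TTT]{TTT} K.-S. Tan, F. Trihan, K.-W. Tsoi, \emph{The $\mu$-invariant
change for abelian varieties over finite $p$-extensions of global fields},
arXiv:2301.09073.
\bibitem[Ve]{Ve} O. Venjakob, \emph{On the structure theory of the Iwasawa
algebra of a $p$-adic Lie group}, J. Eur. Math. Soc. 4 (2002).
\end{thebibliography}
\end{document}
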